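\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\cC}{\mathcal C_{\mathrm{stat}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\reg}{\mathrm{reg}}

\title{\textbf{Static classical--quantum--entanglement trade-offs:\\
an exponential strong converse and the region of dephased qubits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copies of a bipartite state can be traded against forward classical communication, forward quantum communication, and entanglement. The known converse for the resulting static capacity region only excludes small errors. We prove that the success probability decays exponentially outside the region in two cases. The first is an arbitrary state with a nonnegative net quantum communication rate. The second is an arbitrary rate triple for erased, symmetrically extendible, locally flagged, maximally correlated, or dephased states. We also obtain an exponential strong converse for the one-way distillable entanglement of every finite-dimensional state. The proof replaces the optimization over local instruments by one over pure states with a prescribed average one-site marginal. We then determine the complete region of every state obtained by dephasing one qubit of an arbitrary pure state. This region is a one-parameter union of polyhedra, and its capacity formula is additive with that of any second state. The strong converse for general states at negative quantum rates remains open, as does single-letterization for general Hadamard states.
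\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Suppose that Alice and Bob share many copies of $\rho_{AB}$ and that all communication runs from Alice to Bob. The static capacity region records the net rates $(C,Q,E)$ of classical communication, quantum communication, and entanglement that they can achieve. Ref.~\cite{HW10} gave a regularized description of it. Ref.~\cite{Wil26} supplied a unified entropic converse and a supporting-hyperplane formula, and evaluated the region for three state families.

That work leaves two gaps. First, its converse is weak: the correction terms are proportional to the error times the gross resource amounts, so a fixed nonzero error might permit better rates. Second, the region of a dephased qubit is undetermined. For Schmidt-aligned inputs, Ref.~\cite{Wil26} finds one face and the slope at the origin, and for other inputs it finds one face. Dephasing is the simplest case of a question about Hadamard states raised in Ref.~\cite{BHTW10}.

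Strong converses for regularized quantities have advanced quickly. After the degradable case~\cite{KBKBW26}, Refs.~\cite{BT26,CT26} proved exponential strong converses for the quantum and classical capacities of all channels. A channel code only needs its output to lie in a subspace, the Stinespring image. A static code must reproduce an entire marginal state, so projecting onto a subspace does not suffice.

The closest results are Refs.~\cite{EC1,EC2,EC3}, which prove the exponential strong converse for entanglement cost. Ref.~\cite{EC3} derives it from a bound in terms of the average one-pair marginal, using a free permutation and a separating hyperplane. Section~\ref{sec:onesite} establishes this principle for the static formula, which involves conditional entropies with two auxiliary systems. Our proof does not use those results. We take the projective tensor norm and the polynomial approximation of a support projector from Ref.~\cite{BT26}.

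\subsection{Summary of contributions}
Theorem~\ref{thm:onesite} shows that the regularized static capacity formula depends only on an average one-site constraint. Theorem~\ref{thm:converse} turns this into a converse for codes whose success probability is exponentially small. It holds at every blocklength, with no bound on the gross resource amounts. Corollary~\ref{cor:strong} gives the resulting strong converses.

Theorem~\ref{thm:dephasing} determines the region for qubit dephasing with every pure input. Its main ingredient, Lemma~\ref{lem:extremal}, also proves Conjecture~8.10 of Ref.~\cite{Wil26} for binary sources. Table~\ref{tab:scope} lists what is and is not settled.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}p{0.33\textwidth}p{0.6\textwidth}@{}}
\toprule
Resource family & Result and remaining question\\
\midrule
Arbitrary states & Exponential strong converse for $Q\geq0$ and for one-way distillation; the general case $Q<0$ is open.\\[3pt]
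Erased, extendible, locally flagged & Exponential strong converse for the whole region.\\[3pt]
Maximally correlated states & Exponential strong converse for the whole region; single-letterization is open beyond two letters.\\[3pt]
Qubit dephasing, any pure input & Explicit region, additivity with every state, and exponential strong converse for the whole region.\\
\bottomrule
\end{tabular}
\caption{Scope of the results.}
\label{tab:scope}
\end{table}

Appendices~\ref{app:restore} and~\ref{app:extremal} contain the two longer proofs.

\section{Notation and the operational problem}\label{sec:notation}
We first recall the task and the capacity formula, and then collect the estimates used later. All systems are finite dimensional, $\log$ has base two, and $\pi_A$ is the maximally mixed state. A vector with a system subscript denotes its reduced operator. Fix a purification $\psi_{ABE}$ of $\rho_{AB}$, and put
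\[
\tau\coloneqq\psi_{BE},\qquad \cH\coloneqq\operatorname{supp}\tau,\qquad r\coloneqq\dim\cH,\qquad d\coloneqq\dim B.
\]
Let $\tau_{\min}$ be the least eigenvalue of $\tau$ on $\cH$. A \emph{site} is one copy of $BE$.

\subsection{Codes and net rates}
We use the codes of Ref.~\cite{Wil26}. Alice holds $A^n$, a uniform message $M$ of $c_g$ bits, and half of $q_g$ ebits whose reference is $R$. She shares $e_c$ ebits $T_AT_B$ with Bob. She sends $c_c$ bits $V$ and $q_c$ qubits $W$, and keeps $e_g$ qubits $L$. Bob decodes $B^nT_BVW$ into $\widehat M\widehat Q\widehat L$. The net rates are
\[
C=(c_g-c_c)/n,\qquad Q=(q_g-q_c)/n,\qquad E=(e_g-e_c)/n.
\]
The \emph{success probability} $f$ is the probability that $\widehat M=M$ and that the output passes the test for the maximally entangled state $\Phi_{R\widehat Q}\otimes\Phi_{L\widehat L}$. The trace-distance error of Ref.~\cite{Wil26} is at least $1-f$.

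\subsection{Local instruments and the static capacity formula}
An instrument is a finite family $V_x\colon A\to SF$ with $\sum_xV_x^\dagger V_x=I$. Its outcome is $X$. For $\mu\geq0$ and $\mu\leq\lambda\leq\mu+1$, define
\begin{equation}
\sS_{\lambda,\mu}(\rho)\coloneqq\sup_{(V_x)}\big\{I(S\rangle BX)-\lambda I(X;E|B)-\mu I(S;E|BX)\big\},
\label{eq:S}
\end{equation}
and $\sS^{\reg}_{\lambda,\mu}\coloneqq\sup_n\frac1n\sS_{\lambda,\mu}(\rho^{\otimes n})\in[0,H(B)]$. By Theorem~5.1 of Ref.~\cite{Wil26}, the capacity region $\cC(\rho)$ consists of the triples with
\begin{equation}
C+2Q\leq0,\qquad \lambda C+(1+2\mu)Q+E\leq\sS^{\reg}_{\lambda,\mu}\quad\text{for all such }\lambda,\mu.
\label{eq:region}
\end{equation}
The one-way distillable entanglement is $D_\to(\rho)=\sS^{\reg}_{0,0}$~\cite{DW05}.

An \emph{ensemble} $\bm\phi=(\phi_x)_x$ is a finite family of vectors on $SFB^nE^n$. Its inner products and distances are those of $\sum_x\ket x\otimes\phi_x$. For a normalized ensemble, entropies refer to $\sum_x\proj x_X\otimes\proj{\phi_x}$. By uniqueness of purification, an ensemble has the form $(V_x\psi^{\otimes n})_x$ for an instrument exactly when its $B^nE^n$ marginal is $\tau^{\otimes n}$. We then call it an \emph{instrument ensemble}.

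Set $\nu\coloneqq\lambda-\mu\in[0,1]$ and
\begin{align}
\Theta(\bm\phi)&\coloneqq(1-\nu)H(S|FE^nX)+\mu H(E^n|SB^nX)\nonumber\\
&\qquad+\nu\big[H(B^nE^n|X)+H(FE^n|SB^nX)\big]\label{eq:Theta}\\
&=(1-\nu)H(B^n|X)+\nu H(B^nE^n|X)-H(F|X)-(1+\mu)H(E^n|FX).\label{eq:Theta2}
\end{align}
The two expressions agree by purity given $X$. On an instrument ensemble, the objective in~\eqref{eq:S} equals $\Theta-n\lambda H(E|B)_\tau$. Hence
\begin{equation}
\Theta^*\coloneqq\sS^{\reg}_{\lambda,\mu}+\lambda H(E|B)_\tau
\end{equation}
is the supremum of $\Theta/n$ over all $n$ and all instrument ensembles.

\subsection{Two norms and three approximations}
For an operator $O$ on $B^nE^n$, let $\|O\|_\pi$ be the least value of $\sum_i\|O^B_i\|\|O^E_i\|$ over expansions $O=\sum_iO^B_i\otimes O^E_i$. This norm is submultiplicative, dominates the operator norm, and equals one on permutations of sites. Expanding in matrix units on $B$ gives $\|O\|_\pi\leq d^{2k}\|O\|$ when $O$ acts on $k$ sites. An operator defined only on $\cH^{\otimes n}$ is identified with an extension of least norm.

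For a vector on $UYY'$ and for an ensemble, define
\[
\|\phi\|_{U|Y}^2\coloneqq\min\{\Tr\xi_Y:\phi_{UY}\leq I_U\otimes\xi_Y\},\qquad
\|\bm\phi\|_{U|Y}^2\coloneqq\sum_x\|\phi_x\|_{U|Y}^2 .
\]
For a unit vector, the first quantity is $2^{-H_{\min}(U|Y)}$.

\begin{lemma}\label{lem:norm}
\textup{(i)} Contractions on $U$, $Y$, or $Y'$ do not increase $\|\phi\|_{U|Y}$. If each of $B^n$ and $E^n$ lies within one of these three systems, then $\|O\phi\|_{U|Y}\leq\|O\|_\pi\|\phi\|_{U|Y}$.

\textup{(ii)} If $\bm\phi$ is normalized and $\|\bm\phi-\bm\chi\|\leq\epsilon\leq1/4$, then
\[
H(U|YX)_{\bm\phi}\geq-\log\|\bm\chi\|^2_{U|Y}-4\epsilon\log|U|-3.
\]
\end{lemma}
\begin{proof}
The statement about contractions follows from the definition. If $\xi_i$ is feasible for $\phi_i$ and has trace $l_i^2$, then $(l_1+l_2)(\xi_1/l_1+\xi_2/l_2)$ is feasible for $\phi_1+\phi_2$. Thus the triangle inequality holds, which proves (i). For (ii), normalize $\bm\chi$. This costs less than one bit and leaves it within $2\epsilon$ of $\bm\phi$. Now use $H\geq H_{\min}$ and the bound $2\epsilon'\log|U|+2$ on the change of conditional entropy at trace distance $\epsilon'$~\cite{Win16}.
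\end{proof}

We use three known approximations.
\begin{enumerate}
\item[(A1)] \emph{Equipartition}~\cite[Theorem~9]{TCR09}. For a unit vector $\phi_{UYY'}$ there is $c>0$ with the following property. For $1\leq\ell\leq m/c$, some vector $\widetilde\phi$ satisfies $\|\widetilde\phi\|\leq1$, $\|\widetilde\phi-\phi^{\otimes m}\|\leq2^{-\ell}$, and
\[
\log\|\widetilde\phi\|^2_{U^m|Y^m}\leq-mH(U|Y)_\phi+c\sqrt{m\ell}.
\]
To obtain this vector form, purify the smoothed state by Uhlmann's theorem and project the purifying system onto $Y'^m$.
\item[(A2)] \emph{Powers}~\cite{SV14}. For $s,k\in\mathbb N$ there is a real polynomial $p_{s,k}$ of degree at most $k$ with $|p_{s,k}(x)-x^s|\leq2e^{-k^2/(2s)}$ on $[-1,1]$. The moduli of its coefficients sum to at most $3^k$. Indeed, $x^s$ is the average of the Chebyshev polynomials $T_{|j|}(x)$, with $j$ a sum of $s$ random signs, and one discards the terms with $|j|>k$.
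\item[(A3)] \emph{Supports}~\cite[Section~4]{BT26}. Let $P_\cH$ project onto $\cH$. For a universal $c_0>0$ and $3\leq k\leq n/2$, some operator $\widetilde P$ satisfies
\[
\|\widetilde P-P_\cH^{\otimes n}\|\leq2^{-c_0k^2/n},\qquad \|\widetilde P\|_\pi\leq(2d^2)^k2^{nh_2(k/n)},
\]
where $h_2$ is the binary entropy.
\end{enumerate}

\section{A one-site form of the static capacity formula}\label{sec:onesite}
An instrument fixes the full marginal on $B^nE^n$. This section shows that fixing its one-site average gives the same regularized optimum. For a unit vector $\phi$ on $SFB^nE^n$, write $\bar\phi\coloneqq\frac1n\sum_i\phi_{B_iE_i}$.

\begin{lemma}[Restoring the marginal]\label{lem:restore}
Let $\phi$ be a unit vector on $SFB^nE^n$ with $\bar\phi=\tau$. As $m\to\infty$, there are finite families of operators $L_x$ on $B^{mn}E^{mn}$ with $\sum_x\|L_x\|_\pi^2\leq2^{o(m)}$ such that $(L_x\phi^{\otimes m})_x$ is within $o(1)$ of an instrument ensemble.
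\end{lemma}
\begin{proof}
See Appendix~\ref{app:restore}.
\end{proof}

The $L_x$ are a mathematical device. No party has to implement them.

\begin{theorem}[One-site formula]\label{thm:onesite}
For every state $\rho_{AB}$, $\mu\geq0$, and $\mu\leq\lambda\leq\mu+1$,
\begin{equation}
\Theta^*=\sup\big\{\Theta(\phi)/n:\ n\in\mathbb N,\ \phi\text{ a unit vector on }SFB^nE^n,\ \bar\phi=\tau\big\}.
\label{eq:onesite}
\end{equation}
Moreover, there is a Hermitian operator $h$ on $\cH$ with $\Tr[h\tau]=0$ such that, for all $n$, every normalized ensemble supported on $\cH^{\otimes n}$ satisfies
\begin{equation}
\Theta(\bm\phi)\leq n\Theta^*+\Big\langle\sum_{i=1}^nh_i\Big\rangle_{\bm\phi}.
\label{eq:tangent}
\end{equation}
\end{theorem}
\begin{proof}
For a state $\xi$ on $\cH$, let $\Psi(\xi)$ be the supremum in~\eqref{eq:onesite} with $\bar\phi=\xi$.

We first show that $\Psi(\tau)\leq\Theta^*$. Fix $\phi$ with $\bar\phi=\tau$. Let $L_x$ and the instrument ensemble $\bm\omega$ be given by Lemma~\ref{lem:restore}. Consider any one of the four entropies $H(U|YX)$ in~\eqref{eq:Theta}. Apply (A1) with $\ell=o(m)$ chosen so that $2^{-2\ell}\sum_x\|L_x\|_\pi^2\to0$. Then $(L_x\widetilde\phi)_x$ is also within $o(1)$ of $\bm\omega$. Since $\log|U^m|=O(m)$, Lemma~\ref{lem:norm} gives
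\[
H(U^m|Y^mX)_{\bm\omega}\geq mH(U|Y)_\phi-o(m).
\]
All coefficients in~\eqref{eq:Theta} are nonnegative. Therefore $mn\Theta^*\geq\Theta(\bm\omega)\geq m\Theta(\phi)-o(m)$, as required.

The function $\Psi$ is bounded in terms of $\mu$, $|B|$, and $|E|$. For the upper bound use $H(FE^n)\geq0$, and for the lower bound purify $\xi$ in $S$. It is also midpoint concave: given $\phi$ on $n$ sites and $\phi'$ on $n'$ sites, consider $\phi^{\otimes n'}\otimes\phi'^{\otimes n}$. A bounded midpoint-concave function is concave on the relative interior of its domain, which here contains $\tau$. A supergradient at $\tau$ gives an operator $h$ with $\Tr[h\tau]=0$ and
\[
\Psi(\xi)\leq\Psi(\tau)+\Tr[h\xi].
\]
This extends to the boundary because $\Psi(\xi)\leq2\Psi((\xi+\tau)/2)-\Psi(\tau)$.

Averaging over the members of an ensemble proves~\eqref{eq:tangent} with $\Psi(\tau)$ in place of $\Theta^*$. The last term vanishes on instrument ensembles, so $\Theta^*\leq\Psi(\tau)$.
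\end{proof}

\section{An exponential finite-block converse}\label{sec:converse}
We now bound the rates of codes that succeed only rarely. As in change-of-measure arguments~\cite{TW20}, we condition on success. We then filter the resulting ensemble so that Theorem~\ref{thm:onesite} applies. Write $C_+\coloneqq\max\{C,0\}$.

\begin{theorem}[Exponential converse]\label{thm:converse}
For every state $\rho_{AB}$ and $\mu\geq0$ there are constants $c_\mu,\delta_\mu>0$ with the following property. For all $n\in\mathbb N$ and $0<\delta\leq\delta_\mu$, every code with $f\geq2^{-n\delta}$ satisfies
\begin{equation}
\mu(C+2Q)+Q+E+C_+\leq\sS^{\reg}_{\mu,\mu}+c_\mu\sqrt\delta\log(1/\delta).
\label{eq:converse}
\end{equation}
The constants depend only on $\rho$ and $\mu$.
\end{theorem}

\subsection{Two consequences of successful decoding}
We use the instrument that Ref.~\cite[Section~4.1]{Wil26} associates with a code. Put
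\[
K\coloneqq RL,\qquad D\coloneqq WT_B,\qquad S\coloneqq KD,\qquad Z\coloneqq DB^n,\qquad x\coloneqq(m,v).
\]
The operator $V_x$ appends both supplied maximally entangled states, applies the dilated encoder for message $m$ and outcome $v$, and includes a factor $2^{-c_g/2}$. For every vector $\chi$ on $A^nB^nE^n$, no-signalling gives
\begin{equation}
\sum_v(V_{mv}\chi)_{RT_BB^nE^n}=2^{-c_g}\,\pi_R\otimes\pi_{T_B}\otimes\chi_{B^nE^n}.
\label{eq:nosignal}
\end{equation}
Let $\omega_x\coloneqq V_x\psi^{\otimes n}$.

\begin{lemma}\label{lem:oneshot}
Suppose that $f>0$, $\|\widetilde\psi\|\leq1$, and $\|\widetilde\psi-\psi^{\otimes n}\|\leq f/4$. There is an ensemble $\bm\phi$ with $\|\bm\phi\|\leq1$, $|\langle\bm\omega|\bm\phi\rangle|\geq f/4$, and
\begin{align}
\|\bm\phi\|^2_{S|FE^n}&\leq(4/f)\,2^{-n(Q+E+C_+)},\label{eq:norm1}\\
\|\bm\phi\|^2_{E^n|SB^n}&\leq\|\widetilde\psi\|^2_{E^n|B^n}\,2^{-n(C+2Q)}.\label{eq:norm2}
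\end{align}
\end{lemma}
\begin{proof}
Write $\widehat K\coloneqq\widehat Q\widehat L$. Dilate Bob's decoder, for received value $v$ and guess $m$, to $U_{mv}\colon Z\to\widehat KZ'$, with $\sum_mU_{mv}^\dagger U_{mv}=I$. Define
\[
\Pi_x\coloneqq U_x^\dagger\Phi_{K\widehat K}U_x,\qquad \Lambda_x\coloneqq|D|^{-1}\Tr_D[U_x^\dagger U_x].
\]
Then $0\leq\Pi_x\leq I$, $f=\sum_x\bra{\omega_x}\Pi_x\ket{\omega_x}$, and $\Tr_S\Pi_x=2^{-n(Q+E)}\Lambda_x$.

For each $v$, the operators $(\Lambda_{mv})_m$ form a measurement on $B^n$. By~\eqref{eq:nosignal},
\[
\sum_x\bra{\omega_x}\Lambda_x\ket{\omega_x}\leq2^{-c_g}\sum_{m,v}\Tr[\rho_B^{\otimes n}\Lambda_{mv}]=2^{-nC}.
\]
Let $P_x$ be the spectral projector of $\Lambda_x$ for $[0,(4/f)2^{-nC}]$. Markov's inequality gives $\sum_x\|(I-P_x)\omega_x\|^2\leq f/4$. Set
\[
\widetilde\omega_x\coloneqq V_x\widetilde\psi,\qquad \phi_x\coloneqq P_x\Pi_x\widetilde\omega_x .
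\]
Since $\sum_x\|\Pi_x\omega_x\|^2\leq f$, the Cauchy--Schwarz inequality gives $|\langle\bm\omega|\bm\phi\rangle|\geq f-f/2-f/4$.

To prove~\eqref{eq:norm1}, we use the following bound for an operator $O$ on $SB^n$ and a vector $\chi$ (compare~\cite[Lemma~1]{BT26}):
\begin{equation}
(O\chi)_{SFE^n}\leq\|\Tr_S[OO^\dagger]\|\;I_S\otimes\chi_{FE^n}.
\label{eq:CS}
\end{equation}
Indeed, for a unit vector $b$ on $B^n$ and $w=\sum_s\ket s\otimes w_s$ on $SFE^n$, Cauchy--Schwarz gives
\[
|\langle w\otimes b|O\chi\rangle|^2\leq\bra b\Tr_S[OO^\dagger]\ket b\sum_s\bra{w_s}\chi_{FE^n}\ket{w_s},
\]
and we maximize over $b$. Now take $O=P_x\Pi_x$ and $\chi=\widetilde\omega_x$. We have $OO^\dagger\leq P_x\Pi_xP_x$, and $\|P_x\Lambda_xP_x\|\leq(4/f)2^{-nC_+}$ because $\Lambda_x\leq I$. Summing over $x$ proves~\eqref{eq:norm1}.

To prove~\eqref{eq:norm2}, let $\chi_x\coloneqq\bra{\Phi_{K\widehat K}}U_x\widetilde\omega_x$, a vector on $Z'FE^n$. The vector $\phi_x$ is obtained from $\chi_x$ by a contraction $Z'\to SB^n$. Hence $\|\phi_x\|_{E^n|SB^n}\leq\|\chi_x\|_{E^n|Z'}$.

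Choose an optimal $\xi$ with $\widetilde\psi_{B^nE^n}\leq\xi_{B^n}\otimes I$, and put $\zeta_Z\coloneqq\pi_W\otimes\pi_{T_B}\otimes\xi$. Every positive operator obeys $O_{WY}\leq|W|\,I_W\otimes O_Y$. Together with~\eqref{eq:nosignal}, this yields
\[
(\widetilde\omega_x)_{RZE^n}\leq2^{2q_c-c_g}\,\pi_R\otimes\zeta_Z\otimes I_{E^n}.
\]
Bound $\Phi_{L\widehat L}$ by the identity and use $\Tr_R[\Phi_{R\widehat Q}\pi_R]=2^{-2q_g}I$. This gives
\[
(\chi_x)_{Z'E^n}\leq2^{2q_c-c_g-2q_g}\Tr_{\widehat K}[U_x\zeta U_x^\dagger]\otimes I_{E^n}.
\]
Finally, $\sum_{m,v}\Tr[U_{mv}\zeta U_{mv}^\dagger]=2^{c_c}\Tr\xi$, which proves~\eqref{eq:norm2}.
\end{proof}

\subsection{Completion of the converse}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Running independent copies of a code preserves its rates and the hypothesis $f\geq2^{-n\delta}$. We may therefore let $n\to\infty$ with $\delta$ fixed and $\log|S|$ proportional to $n$. Constants in $O(\cdot)$ depend only on $\rho$ and $\mu$, and $\delta_\mu$ is taken small enough for (A1) and (A3) to apply.

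Choose $\widetilde\psi$ by (A1) with $\ell=n\delta+2$. Then
\[
\log\|\widetilde\psi\|^2_{E^n|B^n}\leq-nH(E|B)_\tau+O(n\sqrt\delta).
\]
Let $\bm\phi$ be given by Lemma~\ref{lem:oneshot}.

\emph{Filtering.} Take $h$ from Theorem~\ref{thm:onesite} with $\lambda=\mu$, and extend it by zero. Define
\[
\bar h\coloneqq\frac{\sum_ih_i}{(4\|h\|+1)n},\qquad \sM\coloneqq I-\bar h^2,\qquad G\coloneqq P_\cH^{\otimes n}\sM^n,\qquad z\coloneqq\|G\bm\phi\|^2 .
\]
Since $\|\bar h\|\leq1/4$, we have $e^{2n\bar h^2}\leq\sM^{-2n}\leq e^{4n\bar h^2}$. In the state $\tau^{\otimes n}$, the observable $\bar h$ is an average of independent centered variables bounded by $1/4$. Hoeffding's lemma gives $\langle e^{s\sqrt n\bar h}\rangle\leq e^{s^2/32}$, and a Gaussian average over $s$ gives $\langle e^{4n\bar h^2}\rangle\leq\sqrt2$. Because $\bm\omega$ is supported on $\cH^{\otimes n}$,
\[
f/4\leq|\langle\sM^{-n}\bm\omega|G\bm\phi\rangle|\leq2^{1/4}\sqrt z,
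\qquad\text{so}\qquad z\geq f^2/32 .
\]

The normalized ensemble $\widehat{\bm\phi}\coloneqq G\bm\phi/\sqrt z$ is supported on $\cH^{\otimes n}$, and $\langle\sM^{-2n}\rangle_{\widehat{\bm\phi}}\leq1/z$. Jensen's inequality gives $2n\langle\bar h\rangle^2_{\widehat{\bm\phi}}\leq\ln(1/z)=O(n\delta)$. Thus~\eqref{eq:tangent} becomes
\begin{equation}
H(S|FE^nX)_{\widehat{\bm\phi}}+\mu H(E^n|SB^nX)_{\widehat{\bm\phi}}\leq n\sS^{\reg}_{\mu,\mu}+n\mu H(E|B)_\tau+O(n\sqrt\delta).
\label{eq:upper}
\end{equation}

\emph{Cost of the filter.} Let $k=\lceil c_1n\sqrt\delta\rceil$, with $c_1$ a sufficiently large constant, and put $\widetilde G\coloneqq\widetilde P\,p_{n,k}(\sM)$. By (A2), (A3), and $\|\sM\|_\pi\leq1+d^4$,
\[
\|\widetilde G-G\|=O(2^{-2n\delta}),\qquad \log\|\widetilde G\|_\pi\leq O\big(n\sqrt\delta\log(1/\delta)\big).
\]
Hence $\widetilde G\bm\phi/\sqrt z$ is within $O(2^{-n\delta})$ of $\widehat{\bm\phi}$. Lemma~\ref{lem:norm}, applied to~\eqref{eq:norm1} and~\eqref{eq:norm2}, now gives
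\begin{align*}
H(S|FE^nX)_{\widehat{\bm\phi}}&\geq n(Q+E+C_+)-O\big(n\sqrt\delta\log(1/\delta)\big)-o(n),\\
H(E^n|SB^nX)_{\widehat{\bm\phi}}&\geq n(C+2Q)+nH(E|B)_\tau-O\big(n\sqrt\delta\log(1/\delta)\big)-o(n).
\end{align*}
Substitute these into~\eqref{eq:upper}, divide by $n$, and let $n\to\infty$.
\end{proof}

\subsection{Strong converses for the capacity region}
\begin{corollary}\label{cor:strong}
Let $\rho_{AB}$ be arbitrary and let $(C,Q,E)\notin\cC(\rho)$. Assume that either
\begin{enumerate}
\item[(a)] $Q\geq0$, or
\item[(b)] $\sS^{\reg}_{\mu+1,\mu}=\sS^{\reg}_{\mu,\mu}$ for all $\mu\geq0$.
\end{enumerate}
Then there is $\delta>0$ such that every code with rates in a fixed neighborhood of $(C,Q,E)$ has $f<2^{-n\delta}$.

In addition, for every $\rho_{AB}$, one-way distillation at rate $D_\to(\rho)+\Delta$ with unlimited forward classical communication has fidelity below $2^{-n\delta}$, where $\delta=\Omega(\Delta^2/\log^2(1/\Delta))$ as $\Delta\downarrow0$.
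\end{corollary}
\begin{proof}
By Theorem~\ref{thm:converse}, it suffices to find a $\mu$ that violates
\begin{equation}
\mu(C+2Q)+Q+E+C_+\leq\sS^{\reg}_{\mu,\mu}.
\label{eq:relaxed}
\end{equation}
Suppose that~\eqref{eq:relaxed} holds for all $\mu\geq0$. Letting $\mu\to\infty$ gives $C+2Q\leq0$. The formula~\eqref{eq:S} is nonincreasing in each parameter. Under (a), it follows that
\[
\lambda C+(1+2\mu)Q+E\leq\lambda(C+2Q)+Q+E\leq\sS^{\reg}_{\lambda,\lambda}\leq\sS^{\reg}_{\lambda,\mu}.
\]
Under (b), use $\lambda C\leq\mu C+C_+$ and $\sS^{\reg}_{\mu,\mu}=\sS^{\reg}_{\lambda,\mu}$. In both cases~\eqref{eq:region} holds, a contradiction. The last assertion is~\eqref{eq:converse} with $\mu=0$, $Q=0$, and $C\leq0$.
\end{proof}

Condition (b) holds for symmetrically extendible states, erased pure states, locally flagged pure-state mixtures, and all maximally correlated states. For these families, Theorems~6.1, 6.2, 6.5, and~8.3 of Ref.~\cite{Wil26}, respectively, show that the formula is independent of $\lambda$ at every blocklength. The next section adds all dephased qubits to this list.

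\section{Static trade-offs for states obtained by qubit dephasing}\label{sec:dephasing}
Here we evaluate the region for an arbitrary pure input to a qubit dephasing channel. Such a state has a purification
\begin{equation}
\ket\psi_{ABE}=\sum_{y\in\{0,1\}}\sqrt{p_y}\,\ket{a_y}_A\ket y_B\ket{e_y}_E,\qquad
\kappa\coloneqq|\langle a_0|a_1\rangle|,\quad\gamma\coloneqq\langle e_0|e_1\rangle\in[0,1],
\label{eq:dephased}
\end{equation}
with unit vectors $a_y$ and $e_y$. The channel multiplies off-diagonal entries by $\gamma$, and Schmidt-aligned inputs have $\kappa=0$. We assume $0<p_0<1$, since otherwise the state is a product. Define
\begin{equation}
b(t)\coloneqq h_2\Big(\tfrac12+\tfrac12\sqrt{(p_0-p_1)^2+4p_0p_1t^2}\Big).
\end{equation}
This is the entropy of a mixture, with weights $p_y$, of two pure states with overlap $t$. It decreases strictly from $h_2(p_0)$ to $0$ on $[0,1]$.

\subsection{An extremal inequality for binary memories}
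The next lemma says that pure states are extremal among all binary memories, of any dimension.

\begin{lemma}\label{lem:extremal}
Let $\sum_yp_y\proj y_Y\otimes\xi^y_T\otimes\proj{e_y}_E$ be a state with arbitrary density operators $\xi^0,\xi^1$. If $I(Y;T)=b(t)$, then
\begin{equation}
I(Y;TE)\geq b(\gamma t),\qquad\text{equivalently}\qquad H(E|T)\geq b(\gamma t)-b(t).
\end{equation}
Equality holds when $\xi^0$ and $\xi^1$ are pure with overlap $t$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:extremal}.
\end{proof}

In particular, pure memories maximize $\alpha I(T;E)-I(T;Y)$ for every $\alpha\geq0$. This is the binary case of Conjecture~8.10 of Ref.~\cite{Wil26}. For uniform priors, the lemma is related to the pure-state branch of the information-combining conjecture of Ref.~\cite{HR18}. For a different bottleneck problem with three input letters, Ref.~\cite{Sta26} shows that no fixed memory dimension suffices.

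\subsection{The capacity region}
For $\kappa\leq t\leq1$, put
\begin{equation}
\mathsf d(t)\coloneqq b(\gamma\kappa)-b(\gamma t),\qquad
\mathsf c(t)\coloneqq b(\gamma t)-b(t)-b(\gamma\kappa)+b(\kappa).
\end{equation}

\begin{theorem}[Static capacity of a dephased qubit]\label{thm:dephasing}
Let $\rho_{AB}$ be the marginal of~\eqref{eq:dephased}. For every bipartite state $\rho'_{A'B'}$, $\mu\geq0$, and $\mu\leq\lambda\leq\mu+1$,
\begin{equation}
\sS_{\lambda,\mu}(\rho\otimes\rho')=\max_{\kappa\leq t\leq1}\big[\mathsf d(t)-\mu\,\mathsf c(t)\big]+\sS_{\lambda,\mu}(\rho').
\label{eq:additive}
\end{equation}
A triple belongs to $\cC(\rho)$ if and only if, for some $t\in[\kappa,1]$,
\begin{equation}
C+2Q\leq-\mathsf c(t),\qquad Q+E\leq\mathsf d(t),\qquad C+Q+E\leq\mathsf d(t).
\label{eq:dephased-region}
\end{equation}
The exponential strong converse holds at every triple outside this region.
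\end{theorem}
\begin{proof}
\textbf{Achievability.} Choose unit vectors with $\langle f_0|f_1\rangle=t$ and $t\langle s_0|s_1\rangle=\langle a_0|a_1\rangle$. This is possible because $t\geq\kappa$. The map $a_y\mapsto s_y\otimes f_y$ extends to an isometry $A\to SF$, which is an instrument with one outcome. Its entropies are
\[
H(B)=b(\gamma\kappa),\quad H(BE)=b(\kappa),\quad H(F)=b(t),\quad H(FE)=b(\gamma t).
\]
Hence $I(S\rangle B)=\mathsf d(t)$ and $I(S;E|B)=H(E|B)+H(E|F)=\mathsf c(t)$. Product instruments give ``$\geq$'' in~\eqref{eq:additive}.

\textbf{Converse.} We adapt the chain-rule splitting of Ref.~\cite[Theorem~8.8]{Wil26}. Let $E'$ purify $\rho'$, and consider any instrument $V_x\colon AA'\to SF$. Let $Y$ be the outcome of measuring $B$ in the basis of~\eqref{eq:dephased}. Given $Y=y$, the system $E$ is in the state $e_y$. The state on $XYSFB'E'$ arises from an instrument on $A'$ alone, namely $\sqrt{p_y}\,V_x(\ket{a_y}\otimes I)$. Let $\Theta'$ be its value of~\eqref{eq:Theta2}.

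Since $Y$ is obtained from $B$, and $E$ can be prepared from $Y$, data processing and the chain rule give
\begin{align*}
H(BB'|X)&\leq H(B)-I(X;Y)+H(B'|XY),\\
H(BB'EE'|X)&\leq H(BE)-I(X;Y)+H(B'E'|XY),\\
H(EE'|FX)&\geq H(E|FX)+H(E'|FXY),\\
H(F|X)&=I(F;Y|X)+H(F|XY).
\end{align*}
Put $T\coloneqq FX$ and insert these relations into~\eqref{eq:Theta2}. The objective in~\eqref{eq:S} is then at most
\begin{equation}
\big[\Theta'-\lambda H(E'|B')\big]+H(B)-\mu H(E|B)-I(Y;T)-(1+\mu)H(E|T).
\label{eq:split}
\end{equation}
The bracket is at most $\sS_{\lambda,\mu}(\rho')$. The system $T$ is obtained from $A$ by a channel, so $I(Y;T)\leq b(\kappa)$. Thus $I(Y;T)=b(t)$ for some $t\in[\kappa,1]$. By Lemma~\ref{lem:extremal}, the terms outside the bracket sum to at most $\mathsf d(t)-\mu\mathsf c(t)$. This proves~\eqref{eq:additive}.

\textbf{The region.} By induction, $\sS^{\reg}_{\lambda,\mu}=\max_t[\mathsf d(t)-\mu\mathsf c(t)]$. The union of the polyhedra~\eqref{eq:dephased-region} has these same support values. It also has support zero in the direction $(1,2,0)$, since $\mathsf c\geq0$ and $\mathsf c(\kappa)=0$. Its support is infinite in all directions that are not nonnegative multiples of those in~\eqref{eq:region}. The union is closed because $t$ ranges over a compact interval.

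To see that it is convex, apply Lemma~\ref{lem:extremal} to a memory that uses an independent flag to choose between pure pairs with overlaps $t_1$ and $t_2$. If $b(t)$ is the corresponding average of $b(t_1)$ and $b(t_2)$, then $b(\gamma t)$ is at most the average of $b(\gamma t_1)$ and $b(\gamma t_2)$. So $\mathsf d(t)$ is at least its average and $\mathsf c(t)$ is at most its average. The union therefore equals~\eqref{eq:region}. Finally, the formula does not depend on $\lambda$, so Corollary~\ref{cor:strong}(b) applies.
\end{proof}

\section{Conclusions and future directions}

\subsection{Summary}
The static capacity region is an exponentially sharp threshold for every state when $Q\geq0$, and so is the one-way distillable entanglement. The same holds at all rates for the three families solved in Ref.~\cite{Wil26}, for maximally correlated states, and for dephased qubits. For dephased qubits, one isometry with one parameter generates the whole region. Neither classical outcomes nor collective instruments improve it.

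\subsection{Directions for future research}
We have not proved the strong converse for general states with $Q<0$. Theorem~\ref{thm:onesite} already covers $\lambda>\mu$. What is missing is a lower bound on $H(B^nE^n|X)$ for the ensemble conditioned on success. The projector in Lemma~\ref{lem:oneshot} acts on $B^n$ alone, and a comparable projector on $B^nE^n$ need not preserve~\eqref{eq:norm1}.

Single-letterization for Hadamard states with more than two letters is also open. Lemma~\ref{lem:extremal} uses a single binary involution and does not extend directly.

\appendix

\section{Proof of the marginal restoration lemma}\label{app:restore}
We prove Lemma~\ref{lem:restore} in two stages. A collective filter first makes the marginal polynomially dominated by the target. A completely positive map then carries any such dominated state to the target.

Put $N\coloneqq mn$ and $\varrho\coloneqq\tau^{\otimes N}$. The vector $\phi$ is fixed, and it is supported on $\cH^{\otimes n}$ because $\bar\phi=\tau$. Operators act on $\cH^{\otimes N}$. Entropies in this appendix use natural logarithms.

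\subsection{Polynomial domination}
Let $\sigma$ be the average of $(\phi_{B^nE^n})^{\otimes m}$ over all permutations of the $N$ sites.

\begin{lemma}\label{lem:confine}
For large $m$ there are an operator $0\leq\sM\leq I$ with $\|\sM\|_\pi=O(1)$ and an integer $s=O(N)$ such that $z\coloneqq\Tr[\sM^s\sigma\sM^s]$ is bounded away from zero and $\sM^s\sigma\sM^s/z\leq N^a\varrho$ for a constant $a$.
\end{lemma}
\begin{proof}
Let $(O_k)$ be an orthonormal Hermitian basis of the operators on $\cH$. A bar denotes the average of an observable over the $N$ sites, and $\mathbb F_{ij}$ swaps two sites. Define
\[
\Gamma\coloneqq\sum_k(\bar O_k-\Tr[\tau O_k])^2=\frac1{N^2}\sum_{i\neq j}\mathbb F_{ij}+\frac rN-2\bar\tau+\Tr\tau^2 .
\]
For $N\geq r$ we have $0\leq\Gamma\leq3$. Take $\sM\coloneqq I-\Gamma/3$ and $s\coloneqq\lceil2N/\tau_{\min}\rceil$, so that $\sM^{2s}\leq e^{-N\Gamma/\tau_{\min}}$. The $m$ blocks are independent and $\bar\phi=\tau$, so $\Tr[\sigma\Gamma]\leq r^2/m$. Jensen's inequality gives $z\geq(1-r^2/(3m))^{2s}$, which is bounded away from zero.

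We use the following standard consequences of Schur--Weyl duality~\cite{Hay17}. Let $P_y$ be the isotypic projector for a Young diagram $y=(y_1,\ldots,y_r)$, and let $d_y$ be the dimension of its representation of the symmetric group. Then
\begin{itemize}
\item $\sigma\leq\sum_yP_y/d_y$, by permutation invariance;
\item $d_y\geq e^{NH(y/N)}/\mathrm{poly}(N)$;
\item $\sum_{i\neq j}\mathbb F_{ij}$ equals $\sum_ly_l(y_l-2l+1)$ on the range of $P_y$;
\item every type $w$ that occurs in this range, in an eigenbasis of $\tau$, is majorized by $y$.
\end{itemize}

The operators $P_y$, $\Gamma$, and $\varrho$ are all scalar on the subspace with given $(y,w)$. By the Schur--Horn theorem, some state $\xi$ has spectrum $y/N$ and diagonal $w/N$. Since $\sum_ly_l(r+1-2l)\geq0$, on this subspace we have
\[
\Gamma\geq\Tr[(\xi-\tau)^2]\geq\tau_{\min}\big(\Tr[\xi^2\tau^{-1}]-1\big)\geq\tau_{\min}D(\xi\|\tau).
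\]
Consequently,
\[
\sM^{2s}/d_y\leq\mathrm{poly}(N)\,e^{-N[D(\xi\|\tau)+H(\xi)]}=\mathrm{poly}(N)\,e^{N\Tr[\xi\ln\tau]}.
\]
The last exponential is the eigenvalue of $\varrho$ on the subspace.
\end{proof}

\subsection{From domination to the exact marginal}
Say that a completely positive map has \emph{cost} at most $c$ if it has Kraus operators $K_j$ with $\sum_j\|K_j\|_\pi^2\leq c$. Cost bounds multiply under composition and average under mixing.

\begin{lemma}\label{lem:complete}
Let $\sigma_N$ be states with $\sigma_N\leq N^a\varrho$ for a constant $a$. There are completely positive maps $\mathcal M_N$ of cost $2^{o(N)}$ with $\|\mathcal M_N(\sigma_N)-\varrho\|_1\to0$.
\end{lemma}

The proof smooths with the depolarizing semigroup, as in Refs.~\cite{LvHV20,BDR20}. Its potential function is a form of the principal-minor rate function of Ref.~\cite{Key06}.

\begin{proof}
Let $\cN_t\coloneqq\big(e^{-t}\mathrm{id}+(1-e^{-t})\tau\Tr\big)^{\otimes N}$. This semigroup fixes $\varrho$, so it preserves the hypothesis on $\sigma_N$. The one-site Kraus operators $e^{-t/2}I$ and $\sqrt{(1-e^{-t})\tau_l}\,\ket l\!\bra{l'}$ show that $\cN_t$ has cost at most $(1+rd^4t)^N$.

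Put $\|X\|_\varrho^2\coloneqq\Tr[X\varrho X^\dagger]$. Every operator has an orthogonal decomposition $X=\sum_JX_J$, where $X_J$ acts on the sites in $J$ and has zero $\tau$-mean on each of them. In this decomposition,
\[
\cN_t^\dagger(X)=\sum_Je^{-t|J|}X_J .
\]
Set $w\coloneqq\lfloor N^{1/10}\rfloor$.

\textbf{Step 1: spreading.} Let $\theta\coloneqq w^{-4}$ and $p\coloneqq p_{w^5,w^3}$. By (A2), $p(e^{-\theta|J|})$ is within $3e^{-w/2}$ of $1$ when $J$ is empty and of $0$ otherwise. Also $|\Tr[\sigma_NY]|\leq N^{a/2}\|Y\|_\varrho$ for every $Y$. Therefore, for $0\leq Z\leq I$,
\[
\big|\Tr[Z\,p(\cN_\theta)(\sigma_N)]-\Tr[Z\varrho]\big|\leq3N^{a/2}e^{-w/2}=o(1).
\]
Let $g$ be the average of $\cN_{i\theta}(\sigma_N)$ over $0\leq i\leq w^3$. The coefficient bound in (A2) gives
\begin{equation}
\Tr[Z\varrho]\leq(w^3+1)3^{w^3}\Tr[Z\cN_t(g)]+o(1)
\label{eq:spread}
\end{equation}
for $t=0$, uniformly in $0\leq Z\leq I$. Replacing $Z$ by $\cN_t^\dagger(Z)$ extends this to all $t\geq0$.

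\textbf{Step 2: triangular rescaling.} Order the product eigenvectors $\ket y$ of $\varrho$ by decreasing eigenvalue $\varrho_y$, and break ties lexicographically. Call a matrix \emph{admissible} if it is lower triangular with positive diagonal. For such a matrix, define
\[
\ell(X)\coloneqq\sum_y\varrho_y\ln X_{yy}^2 .
\]
Admissible matrices form a group on which $\ell$ is additive. Concavity of the logarithm gives $\ell(X)\leq\ln\|X\|_\varrho^2$.

If two sequences agree at a site, changing that common symbol does not change their order. Hence $\cN_t^\dagger$ preserves admissibility. It acts on the diagonal as a Markov operator with stationary law $(\varrho_y)$, so
\begin{equation}
\ell(\cN_t^\dagger(X))\geq\ell(X).
\label{eq:ell-monotone}
\end{equation}

Let $u\coloneqq4^{-w^3}$ and $\vartheta\coloneqq w^{-5}$. For $0\leq j\leq w^4$, put
\[
g_j\coloneqq\cN_{j\vartheta}(g),\qquad \hat g_j\coloneqq(1-u)g_j+u\varrho .
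\]
Cholesky factorization gives an admissible $X_j$ with $X_j\hat g_jX_j^\dagger=\varrho$. For every admissible $Y$,
\begin{equation}
\ln\Tr[Y\hat g_jY^\dagger]=\ln\|YX_j^{-1}\|_\varrho^2\geq\ell(Y)-\ell(X_j).
\label{eq:cholesky}
\end{equation}
Taking $Y=I$ shows that $\ell(X_j)\geq0$. Also $uX_j\varrho X_j^\dagger\leq\varrho$, so $\ell(X_j)\leq w^3\ln4$. Thus some $j<w^4$ satisfies $\ell(X_j)-\ell(X_{j+1})\leq(\ln4)/w$.

Fix this $j$, and set $X\coloneqq X_{j+1}$ and $K\coloneqq\cN_\vartheta^\dagger(X)$. Equations~\eqref{eq:ell-monotone} and~\eqref{eq:cholesky} give $\Tr[K\hat g_jK^\dagger]\geq4^{-1/w}$.

Let $V$ be a Stinespring isometry of $\cN_\vartheta$, so that $K=V^\dagger XV$. In the Hilbert--Schmidt space, $XV\hat g_j^{1/2}$ is a unit vector whose marginal is $X\hat g_{j+1}X^\dagger=\varrho$. Its orthogonal projection by $VV^\dagger$ is $VK\hat g_j^{1/2}$, which has squared norm $1-o(1)$. The two vectors are therefore within $o(1)$ of each other, and
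\begin{equation}
\|\cN_\vartheta(K\hat g_jK^\dagger)-\varrho\|_1=o(1).
\label{eq:close}
\end{equation}

\textbf{Step 3: removing the term $u\varrho$.} The matrix $X'\coloneqq\varrho^{-1/2}X\varrho^{1/2}$ has norm at most $u^{-1/2}$. By our ordering, $X_{yy'}\neq0$ implies $\varrho_y\leq\varrho_{y'}$. Hence
\[
X_{yy'}=e^{-|\ln\varrho_y-\ln\varrho_{y'}|/2}X'_{yy'}.
\]
The exponential factors form a positive semidefinite matrix with unit diagonal. Entrywise multiplication by such a matrix is a contraction, so $Z\coloneqq uX^\dagger X\leq I$.

Moreover, $(1-u)\Tr[Zg_{j+1}]\leq u$. By~\eqref{eq:spread},
\[
u\|K\|_\varrho^2\leq u\|X\|_\varrho^2=\Tr[Z\varrho]=o(1).
\]
Thus~\eqref{eq:close} remains true with $g_j$ in place of $\hat g_j$.

\textbf{Step 4: truncation.} Let $K'\coloneqq\sum_{|J|\leq w^9}K_J$. Since $g_j\leq N^a\varrho$ and $\|X\|_\varrho\leq2^{w^3}$,
\[
\|(K-K')g_j^{1/2}\|_2\leq N^{a/2}e^{-\vartheta w^9}2^{w^3}=N^{a/2}e^{-w^4}2^{w^3}=o(1).
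\]
Hence $\cN_\vartheta(K'g_jK'^\dagger)$ is within $o(1)$ of $\varrho$. This operator defines $\mathcal M_N(\sigma_N)$.

Each term satisfies $\|K_J\|_\pi\leq d^{2|J|}\tau_{\min}^{-|J|/2}2^{w^3}$, and there are at most $(N+1)^{w^9}$ terms. So $\log\|K'\|_\pi\leq O(w^9\log N)=o(N)$. Every noise time used above is at most $1/w$, so the total cost is $2^{o(N)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:restore}}
Apply Lemma~\ref{lem:complete} to $\sM^s\sigma\sM^s/z$ from Lemma~\ref{lem:confine}, and let $K_j$ be the resulting Kraus operators. With $U_\pi$ ranging over the permutations of sites, consider the ensemble
\[
\big(K_j\sM^sU_\pi\phi^{\otimes m}/\sqrt{zN!}\big)_{j,\pi}.
\]
Its $B^NE^N$ marginal is within $o(1)$ of $\varrho$. By Uhlmann's theorem it is within $o(1)$ of an instrument ensemble, after adding zero members if necessary.

Choose $l=o(N)$ with $l\to\infty$ and $\sum_j\|K_j\|_\pi^2\leq2^l$. By (A2), some $k=O(\sqrt{Nl})=o(N)$ gives $\|p_{s,k}(\sM)-\sM^s\|\leq2^{-l}$ and $\|p_{s,k}(\sM)\|_\pi\leq2^{o(N)}$. Replacing $\sM^s$ by this polynomial moves the ensemble by at most $2^{-l/2}/\sqrt z=o(1)$. The operators
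\[
L_{j,\pi}\coloneqq K_j\,p_{s,k}(\sM)\,U_\pi/\sqrt{zN!}
\]
therefore have both required properties.\qed

\section{Proof of the extremal inequality}\label{app:extremal}
We prove Lemma~\ref{lem:extremal} by writing both conditional entropies as integrals of one trace norm. We then show that this trace norm crosses its pure-state counterpart only once.

\subsection{An integral representation}
Let $\chi_y$ on $TT'$ purify $\xi^y$, and let $\theta$ be the $YT'$ marginal of $\sum_y\sqrt{p_y}\ket y\otimes\chi_y$. With $Z$ the Pauli operator on $Y$, put
\[
\theta_0\coloneqq\tfrac12(\theta+Z\theta Z),\qquad \Xi\coloneqq\theta-\theta_0,\qquad \theta_u\coloneqq\theta_0+u\Xi,\qquad n(u)\coloneqq\|\theta_u\|_1 .
\]
Purity gives $H(YT)=H(\theta_0)$, $H(T)=H(\theta_1)$, and $H(TE)=H(\theta_\gamma)$. Thus
\[
H(Y|T)=H(\theta_0)-H(\theta_1),\qquad H(Y|TE)=H(\theta_0)-H(\theta_\gamma).
\]

For $0\leq x\leq1$, we claim that
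\begin{equation}
H(\theta_0)-H(\theta_x)=\frac1{\ln2}\int_1^\infty[n(u)-1]\,w_x(u)\,du,\qquad w_x(u)\coloneqq\frac{x^2}{u(u^2-x^2)}.
\label{eq:frenkel}
\end{equation}
This is a special case of Frenkel's formula~\cite{Fre23}; here is a short derivation. The operator $(\theta_0+s)^{-1/2}\Xi(\theta_0+s)^{-1/2}$ anticommutes with $Z$. Its nonzero eigenvalues therefore come in pairs $\pm k_i(s)$, with $0<k_i(s)<1$. Since $\theta_0$ and $\theta_x$ have equal trace, $\ln2$ times the left side of~\eqref{eq:frenkel} is
\[
\int_0^\infty\ln\frac{\det(\theta_0+s)}{\det(\theta_x+s)}\,ds
=-\int_0^\infty\sum_i\ln\big(1-x^2k_i(s)^2\big)\,ds
=\int_0^\infty\sum_i\int_{1/k_i(s)}^\infty2w_x(u)\,du\,ds .
\]
By the law of inertia, the number of $i$ with $uk_i(s)>1$ is the number of eigenvalues of $\theta_u$ below $-s$. Its integral over $s$ is $[n(u)-1]/2$. Tonelli's theorem completes the derivation.

\subsection{A monotonicity property}
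Let $\eta\coloneqq p_0-p_1=\Tr[Z\theta_u]$. We show that
\begin{equation}
u\longmapsto\frac{n(u)^2-\eta^2}{u^2}\quad\text{is nonincreasing on }(0,\infty).
\label{eq:monotone}
\end{equation}
The function $n$ is convex, so it is locally absolutely continuous. At a point of differentiability, choose a Hermitian unitary $J$ with $J\theta_u=\theta_uJ=|\theta_u|$. Then $n'(u)=\Tr[J\Xi]$. Since $2u\Xi=\theta_u-Z\theta_uZ$,
\[
u\,n'(u)=\tfrac12\big(n(u)-\Tr[\theta_uZJZ]\big).
\]
The Hermitian operator $O\coloneqq\frac12(JZ+ZJ)$ satisfies
\[
\Tr[|\theta_u|O]=\eta,\qquad \Tr[|\theta_u|O^2]=\tfrac12\big(n(u)+\Tr[\theta_uZJZ]\big).
\]
By the Cauchy--Schwarz inequality,
\[
u\,n'(u)=n(u)-\Tr[|\theta_u|O^2]\leq n(u)-\eta^2/n(u).
\]
This is the differential form of~\eqref{eq:monotone}.

\subsection{Comparison with a pure pair}
For two pure states with overlap $t$, the corresponding trace norm is
\[
n_t(u)=\max\Big\{1,\sqrt{\eta^2+(1-\eta^2)t^2u^2}\Big\}.
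\]
The function in~\eqref{eq:monotone} equals $1-\eta^2$ at $u=1$. Let $u_*\in[1,\infty]$ be the supremum of the points at which it is at least $(1-\eta^2)t^2$. Since $n\geq1$, we have $n\geq n_t$ on $[1,u_*)$ and $n\leq n_t$ on $(u_*,\infty)$.

The hypothesis $I(Y;T)=b(t)$ and~\eqref{eq:frenkel} give $\int_1^\infty(n-n_t)w_1\,du=0$. For $\gamma<1$, the ratio
\[
q(u)\coloneqq\frac{w_\gamma(u)}{w_1(u)}=\gamma^2\frac{u^2-1}{u^2-\gamma^2}
\]
is nondecreasing, with $q(\infty)=\gamma^2$. Therefore
\[
\int_1^\infty(n-n_t)\,w_\gamma\,du=\int_1^\infty(n-n_t)\,[q(u)-q(u_*)]\,w_1\,du\leq0 .
\]
By~\eqref{eq:frenkel}, $H(Y|TE)$ is at most its value for the pure pair, which is $h_2(p_0)-b(\gamma t)$. The case $\gamma=1$ is immediate. The equivalent form in the lemma follows from $H(E|T)=I(Y;TE)-I(Y;T)$, which holds because $E$ is pure given $Y$.\qed

\end{document}
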